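\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheoremstyle{stm}{2ex}{2ex}{\itshape}{}{\bfseries}{:}{.5em}{}
\newtheoremstyle{rmk}{2ex}{2ex}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{stm}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\theoremstyle{rmk}
\newtheorem{rem}[equation]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\qed\par\medskip}

\def\mpn{\medskip\par\noindent}
\def\hkr{\hookrightarrow}
\def\SR{\mathsf{R}}
\def\sfP{\mathsf{P}}
\def\sfm{\mathsf{m}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\CO{\mathcal{O}}
\def\CP{\mathcal{P}}
\def\CH{\mathcal{H}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ind{\mathrm{Ind}}
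\def\Out{\mathrm{Out}}
\def\Gal{\mathrm{Gal}}
\def\Tr{\mathrm{Tr}}
\def\tk{\tilde{k}}
\def\tR{\widetilde{R}}
\def\tT{\widetilde{T}}
\def\sur{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\centerline{\Large\bf The diagonal $p$-permutation functor $\SR R_k$}\vspace{1ex}
\centerline{\Large\bf for arbitrary $\SR$ and $k$}\vspace{3ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $k$ be any field of characteristic $p>0$, and $\SR$ be any commutative ring. We determine all the subfunctors of the diagonal $p$-permutation functor $\SR R_k$ of modular representations, and all their evaluations. Bouc solved this problem when $\SR=k$ is algebraically closed. In general, the subfunctors correspond to families of ideals of $\SR$ indexed by extensions of Galois groups by finite $p$-groups, and they are simultaneously diagonal in a suitable integral basis of $R_k(G)$. We also obtain the subfunctors of the shifted functors $\SR R_k(-\times L)$ and of the functor of projective modules, and the simple subquotients of $\SR R_k$ when $\SR$ is a field.
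\end{abstract}

\section{Introduction}
Let $k$ be a field of characteristic $p>0$, and $\SR$ be a commutative ring with~1. For finite groups $G$ and $H$, let $T^\Delta(H,G)$ be the Grothendieck group, for direct sums, of the $p$-permutation $(kH,kG)$-bimodules which are projective on each side. These groups, composed by tensor product, are the morphism groups of a category whose objects are the finite groups. The additive functors from this category to $\SR$-modules are the {\em diagonal $p$-permutation functors} over $\SR$ of Bouc and Y\i lmaz (\cite{BY1}, \cite{BY2}, \cite{BY3}). They assume $k$ algebraically closed, but the definition does not require it. A basic example is $G\mapsto \SR R_k(G)=\SR\otimes_\ZZ R_k(G)$, where $R_k(G)$ is the Grothendieck group of finite dimensional $kG$-modules.

For $k$ algebraically closed, the functor $\SR R_k$ is simple if $\SR$ is a field of characteristic 0 (\cite{BY1}). For $\SR=k$, Bouc proved in~\cite{Bouc} that its subfunctors correspond to the classes of finite $p$-groups which are closed under isomorphisms and subgroups. Related results, still for $k$ algebraically closed, are the description of the simple functors in characteristic $p$ in~\cite{BY3}, the decomposition of $\SR R_k$ as a $p$-bifree biset functor in characteristic 0 in~\cite{CY}, and the description in~\cite{BBY} of the category of diagonal $p$-permutation functors, over a domain in which the $p'$-integers are invertible and which contains all $p'$-roots of unity.

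Our main result, Theorem~\ref{main}, removes both hypotheses of Bouc's theorem: the ring $\SR$ and the field $k$ are arbitrary. Over a general field, a subfunctor is no longer determined by its values at $p$-groups (Remark~\ref{example}), and the Galois group has to be taken into account.

\begin{nota}
Let $\mu$ be the group of roots of unity in an algebraic closure of~$k$. We set $\tk=k(\mu)$ and $\Gamma=\Gal(\tk/k)$.

For a finite group $G$, let $G_{p'}$ be the set of its $p$-regular elements. If $x\in G_{p'}$ has order $n$ and $\gamma\in\Gamma$, we set $\gamma x=x^s$, where $\gamma^{-1}(\omega)=\omega^s$ for all $n$-th roots of unity $\omega$. Together with conjugation, this is an action of $G\times\Gamma$ on $G_{p'}$. Its orbits are the {\em $k$-classes} of $G$, and $[G_{p'}]$ denotes a set of representatives of them.
\end{nota}

The group $\Gamma$ is a closed subgroup of $\Gal(\sur{\FF}_p/\FF_p)\cong\widehat{\ZZ}$. So it is the product of its Sylow pro-$\ell$ subgroups $\Gamma_\ell$, each of which is trivial or isomorphic to $\ZZ_\ell$. An open subgroup of $\Gamma$ is determined by its index, and by the primitive element theorem it is the stabilizer of some $\zeta\in\mu$. We write $\Gamma=\Gamma_p\times\Gamma_{p'}$, and similarly for any pronilpotent group.

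\begin{defn}\label{galois group}
A {\em Galois $p$-group} is an open subgroup $U$ of $P\times\Gamma$, for some finite $p$-group $P$. We denote by $\sur{U}$ its projection in $\Gamma$, and we set $U^\circ=U\cap P$. An {\em embedding} $V\to U$ is a continuous injective homomorphism commuting with the projections to $\Gamma$. If there is one, we write $V\hkr U$, and we set
$$|U:V|=\frac{|U^\circ|}{|V^\circ|}\,|\sur{U}:\sur{V}|.$$
Let $\CP_k$ be the set of isomorphism classes of Galois $p$-groups. A family $I=(I_U)_{U\in\CP_k}$ of ideals of $\SR$ is {\em closed} if
$$V\hkr U\;\implies\; |U:V|\,I_V\subseteq I_U\subseteq I_V.$$
\end{defn}

Each $p$-regular element gives a Galois $p$-group, and each Galois $p$-group gives a module:

\begin{defn}\label{defect}
\begin{enumerate}
\item For $x\in G_{p'}$, let $C^*(x)$ be the stabilizer of $x$ in $G\times\Gamma$. Its projection $\Gamma(x)$ in $\Gamma$ is the stabilizer of the conjugacy class of $x$. The {\em $k$-defect} of $x$ is the Galois $p$-group $U(x)=W(x)\times\Gamma(x)_{p'}$, where $W(x)$ is a Sylow pro-$p$ subgroup of $C^*(x)$.
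\item Let $U\leq P\times\Gamma$ be a Galois $p$-group. Shrinking $P$, assume that $U$ projects onto $P$. Choose $\zeta\in\mu$ with stabilizer $U\cap\Gamma$. Then $P=U/(U\cap\Gamma)$ acts on the field $E_U=k(\zeta)$ by automorphisms, and $\gen{\zeta}$ acts on it by multiplication. So $E_U$ is a $kG_U$-module, for $G_U=\gen{\zeta}\rtimes P$. We denote by $\gen{E_U}$ the subfunctor of $\SR R_k$ generated by $E_U\in\SR R_k(G_U)$.
\end{enumerate}
\end{defn}

With these definitions, we can state:

\begin{thm}\label{main}
Let $k$ be any field of characteristic $p$, and $\SR$ be any commutative ring.
\begin{enumerate}
\item The lattice of subfunctors $F$ of $\SR R_k$ is isomorphic to the lattice of closed families $I$ of ideals of $\SR$, by the mutually inverse maps $\Psi$ and $\Theta$ given by
$$\Psi(F)_U=\{r\in\SR\mid rE_U\in F(G_U)\},\qquad \Theta(I)=\sum_{U\in\CP_k}I_U\gen{E_U}.$$
\item For each finite group $G$, there is a $\ZZ$-basis $(b_x)_{x\in[G_{p'}]}$ of $R_k(G)$, independent of $\SR$, such that for every subfunctor $F$ of $\SR R_k$
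$$F(G)=\bigoplus_{x\in[G_{p'}]}\Psi(F)_{U(x)}\,b_x.$$
\end{enumerate}
\end{thm}

If $k$ is algebraically closed, a Galois $p$-group is just a finite $p$-group $P$, we can take $G_P=P$ and $E_P=k$, and $U(x)$ is a Sylow $p$-subgroup of $C_G(x)$. If moreover $\SR=k$, Assertion 1 is the main theorem of~\cite{Bouc}.

The proof in~\cite{Bouc} reduces to $p$-groups by Brauer induction. Here we compute instead all the linear maps between Grothendieck groups which are induced by $T^\Delta(H,G)$. This is done $p$-adically in Section~\ref{characters}, and over $\ZZ$ in Section~\ref{bases}. It gives more than Theorem~\ref{main}, as $\SR$ can be replaced by any $\SR\Gamma$-module (Theorem~\ref{general}). Simple subquotients are studied in Section~\ref{simple}.

\section{Galois $p$-groups}
A Galois $p$-group splits as $U=U_p\times\sur{U}_{p'}$, where $U_p=U\cap(P\times\Gamma_p)$. Conversely, the product of an open subgroup of $P\times\Gamma_p$ and an open subgroup of $\Gamma_{p'}$ is a Galois $p$-group. We have $V\hkr U$ if and only if $V_p$ embeds in $U_p$ over $\Gamma$ and $\sur{V}_{p'}\leq\sur{U}_{p'}$. We use the notation $\sur{W}$ for the projection in $\Gamma$ of any subgroup $W$ of $G\times\Gamma$.

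\begin{lem}\label{split}
Let $G$ be a finite group, and $W$ be a closed pro-$p$ subgroup of $G\times\Gamma$. Then some closed subgroup of $W$ projects isomorphically onto $\sur{W}$.
\end{lem}
\begin{pf}
We may assume $\sur{W}\neq 1$, so $\sur{W}\cong\ZZ_p$. A lift of a topological generator of $\sur{W}$ generates a closed subgroup of $W$ which is a quotient of $\ZZ_p$ and maps onto $\ZZ_p$. This map is an isomorphism.
\end{pf}

In particular, for Galois $p$-groups $U$ and $V$, the Galois $p$-group $\sur{U}\cap\sur{V}$ embeds in both $U$ and $V$. So the following makes sense:

\begin{nota}
Let $e(U,V)$ be the smallest of the integers
$$n_W=\frac{|U^\circ|}{|W^\circ|}\,|\sur{U}\cap\sur{V}:\sur{W}|,$$
where $W$ runs through the Galois $p$-groups such that $W\hkr U$ and $W\hkr V$. We set $d(U,V)=e(U,V)\,|\sur{U}:\sur{U}\cap\sur{V}|$. It is the smallest of the indices $|U:W|$.
\end{nota}

\begin{lem}\label{distance}
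\begin{enumerate}
\item The integer $e(U,V)$ is a power of $p$, and it divides all the integers $n_W$. Hence $d(U,V)$ divides all the indices $|U:W|$.
\item If $V\hkr U$, then $e(V,U)=d(V,U)=1$, $e(U,V)=|U^\circ|/|V^\circ|$, and $d(U,V)=|U:V|$.
\end{enumerate}
\end{lem}
\begin{pf}
1. If $W$ embeds in $U$ and $V$, so does $W'=W_p\times(\sur{U}\cap\sur{V})_{p'}$, and $n_{W'}$ is the $p$-part of $n_W$.\mpn
2. In this case the minima are attained at $W=V$.
\end{pf}

We now turn to $k$-defects. They are analogous to the extended defect groups of real classes (see~\cite{Gow}), with $\Gamma$ in place of complex conjugation. The group $C^*(x)$ is an extension of $\Gamma(x)$ by $C_G(x)$. By Sylow's theorems for profinite groups, $U(x)^\circ$ is a Sylow $p$-subgroup of $C_G(x)$, we have $\sur{U(x)}=\Gamma(x)$, and the isomorphism class of $U(x)$ depends only on the $k$-class of $x$. Moreover $U(x^p)\cong U(x)$, since $C^*(x^p)=C^*(x)$.

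\begin{lem}\label{occurs}
With the notation of Definition~\ref{defect}, the $p$-regular elements of $G_U$ are the elements $c$ of $\gen{\zeta}$. If $A_c$ denotes the stabilizer of $c\in\mu$ in $\Gamma$, then $U\hkr U(c)$ and $|U(c):U|=|A_c:A_\zeta|$. In particular $U(\zeta)\cong U$, so every Galois $p$-group is a $k$-defect.
\end{lem}
\begin{pf}
The group $\gen{\zeta}$ is a normal $p$-complement in $G_U$. We have $C^*(c)=\gen{\zeta}\rtimes U'$, where $U'=\{(g,\gamma)\in P\times\Gamma\mid g(c)=\gamma(c)\}$. So $U(c)\cong U'$. Since $U'$ contains $U$, which projects onto $P$, we have $U'=UA_c$. Finally $U\cap A_c=A_\zeta$.
\end{pf}

\section{Brauer characters of diagonal $p$-permutation bimodules}\label{characters}
The field $\tk$ is a splitting field for all finite groups. We denote by $\tR(G)$ and $\tT^\Delta(H,G)$ the analogues over $\tk$ of $R_k(G)$ and $T^\Delta(H,G)$. The group $\Gamma$ permutes their standard bases, by Galois twist $V\mapsto{}^\gamma V$. The next lemma is standard (compare Section~6 of~\cite{KL}).

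\begin{lem}\label{descent}
Extension of scalars identifies the simple $kG$-modules with the sums of the $\Gamma$-orbits of simple $\tk G$-modules. It induces isomorphisms $R_k(G)\cong\tR(G)^\Gamma$ and $T^\Delta(H,G)\cong\tT^\Delta(H,G)^\Gamma$.
\end{lem}
\begin{pf}
Let $B$ be a finite dimensional $\FF_p$-algebra. Then $B/J(B)$ is a product of matrix algebras over finite fields. So $k\otimes J(B)$ is the radical of $k\otimes B$, and the quotient is a product of matrix algebras over finite subextensions $E$ of $\tk/k$. Each $\tk\otimes_kE$ is a product of copies of $\tk$, permuted transitively by $\Gamma$. Hence extension of scalars is a bijection from the simple $k\otimes B$-modules to the sums of the $\Gamma$-orbits of simple $\tk\otimes B$-modules, and the same holds for indecomposable projective modules.

Taking $B=\FF_pG$ gives the assertions on $R_k(G)$. Now let $N$ be the direct sum of the transitive permutation $\FF_p(H\times G)$-modules, and $B$ be its endomorphism algebra. The indecomposable projective modules over $k\otimes B$ correspond to the indecomposable summands of $k\otimes N$, that is, to the indecomposable $p$-permutation bimodules, and likewise over $\tk$. Projectivity on either side is unaffected by extension of scalars and by Galois twist. The last assertion follows.
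\end{pf}

\begin{nota}
We set $\CH(H,G)=\Hom_{\ZZ\Gamma}\big(\tR(G),\tR(H)\big)$. We denote by $\Lambda(H,G)$ the subgroup of $\CH(H,G)$ consisting of the maps induced by the elements of $T^\Delta(H,G)$.
\end{nota}

\begin{prop}\label{away from p}
We have $|H|_p\,\CH(H,G)\subseteq\Lambda(H,G)$.
\end{prop}
\begin{pf}
Let $S$ and $T$ run through the simple modules over $\tk G$ and $\tk H$ respectively, with projective covers $\sfP_S$ and $\sfP_T$. The Cartan map of $H$ is injective, and its image contains $|H|_p\tR(H)$ (\cite{Serre}, Theorem~35 and its corollaries). So for $f\in\CH(H,G)$ there are unique integers $n_{T,S}$ such that $|H|_pf(S)=\sum_Tn_{T,S}\sfP_T$ in $\tR(H)$. By uniqueness, they are constant on the $\Gamma$-orbits of pairs $(T,S)$. Then
$$\sum_{T,S}n_{T,S}\;\sfP_T\otimes_{\tk}\Hom_{\tk G}(\sfP_S,\tk G)$$
is a $\Gamma$-fixed element of $\tT^\Delta(H,G)$ which induces $|H|_pf$. We conclude by Lemma~\ref{descent}.
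\end{pf}

Let $\CO$ be the ring of integers of the maximal unramified extension of $\mathbb{Q}_p$. We identify $\mu$ with the group of $p'$-roots of unity of $\CO$, and we denote by $\varphi_V$ the Brauer character of a module $V$. The action of $\Gamma$ on $\CO\tR(G)=\CO\otimes_\ZZ\tR(G)$ is the $\CO$-linear one. Let $\Omega_G$ be the $\Gamma$-set of $p$-regular conjugacy classes of $G$. We use the same letter for an element $x\in G_{p'}$ and for its class, and $1_x$ is the characteristic function of this class. An $(H,G)$-bimodule is viewed as an $H\times G$-module by $(h,g)v=hvg^{-1}$.

\begin{lem}\label{formula}
\begin{enumerate}
\item Brauer characters identify $\CO\tR(G)$ with the ring of all functions $\Omega_G\to\CO$, and ${}^\gamma1_x=1_{\gamma x}$ for $\gamma\in\Gamma$.
\item An element $X$ of $\CO\tT^\Delta(H,G)$ sends $1_x$ to $\displaystyle\sum_{y\in\Omega_H}\frac{\varphi_X(y,x)}{|C_G(x)|}\,1_y$.
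\end{enumerate}
\end{lem}
\begin{pf}
1. The trace functions of the $|\Omega_G|$ simple $\tk G$-modules are linearly independent, and an element has the same traces as its $p'$-part. So the Brauer character table is invertible modulo $p$. Moreover $\varphi_{{}^\gamma V}(x)=\varphi_V(\gamma^{-1}x)$.\mpn
2. We may assume that $X$ is a bimodule. Let $V$ be a $\tk G$-module. Each eigenspace $Y$ of $y$ on $X$ is a projective $\tk G$-module, so $\dim (Y\otimes_{\tk G}V)=\frac{1}{|G|}\sum_{g\in G_{p'}}\varphi_Y(g)\varphi_V(g)$. Multiplying by the eigenvalues and adding, we find that the Brauer character of $X\otimes_{\tk G}V$ takes the value $\frac{1}{|G|}\sum_{g\in G_{p'}}\varphi_X(y,g)\varphi_V(g)$ at $y$. The result follows by linearity.
\end{pf}

\begin{defn}\label{admissible}
A matrix $(a_{y,x})$ indexed by $\Omega_H\times\Omega_G$, with entries in $\ZZ$ or in~$\CO$, is {\em admissible} if it is constant on $\Gamma$-orbits, and if $e\big(U(y),U(x)\big)$ divides $a_{y,x}$ for all $y$ and $x$. We denote by $\sfm_{y,x}$ the matrix with entry $e\big(U(y),U(x)\big)$ on the $\Gamma$-orbit of $(y,x)$, and 0 elsewhere.
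\end{defn}

The admissible matrices are the linear combinations of the matrices $\sfm_{y,x}$. The following is the key step in the proof of Theorem~\ref{main}.

\begin{thm}\label{at p}
An $\CO$-linear map $\CO\tR(G)\to\CO\tR(H)$ belongs to $\CO\Lambda(H,G)$ if and only if its matrix in the bases $(1_x)$ and $(1_y)$ is admissible.
\end{thm}
\begin{pf}
Fix $z=(y,x)\in(H\times G)_{p'}$, and set $e=e\big(U(y),U(x)\big)$. The group $C^*(z)\leq H\times G\times\Gamma$ is the fibre product of $C^*(y)$ and $C^*(x)$ over $\Gamma$, and $\Gamma(z)=\Gamma(y)\cap\Gamma(x)$. We call a subgroup $Q$ of $H\times G$ {\em diagonal} if $Q\cap H=Q\cap G=1$. Note that
\begin{equation}\label{twist}
(a,\gamma)\in C^*(z)\;\implies\; a^{-1}za=z^s,
\end{equation}
where $\gamma(\omega^s)=\omega$ for each root of unity $\omega$ of order dividing that of $z$.
\mpn
{\bf Step 1: The condition is necessary.} Let $X$ be a diagonal $p$-permutation $(kH,kG)$-bimodule. The map it induces commutes with $\Gamma$. By Lemma~\ref{formula}, we have to show that $|C_G(x)|_p\,e$ divides $\varphi_X(z)$. It is enough to show that it divides the dimension of each eigenspace $Y$ of $z$ on $\tk\otimes_kX$.

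The group $H\times G\times\Gamma$ acts semilinearly on $\tk\otimes_kX$. If $zv=\omega v$ and $(a,\gamma)\in C^*(z)$, then by~(\ref{twist})
$$z\cdot a\gamma(v)=a\gamma(z^sv)=a\gamma(\omega^sv)=\omega\, a\gamma(v).$$
So $Y$ is stable under $C^*(z)$. Let $W$ be a Sylow pro-$p$ subgroup of $C^*(z)$, and $D=W\cap(H\times G)$. Then $\sur{W}=\Gamma(z)_p$, and $D$ is a Sylow $p$-subgroup of $C_H(y)\times C_G(x)$. As a $\tk D$-module, $Y$ is a direct summand of $\tk\otimes_kX$. Hence $Y$ has a $D$-stable basis $\mathcal{B}$. The stabilizers of the points of $\mathcal{B}$ are diagonal, because $Y$ is projective over $D\cap H$ and over $D\cap G$.

For $w\in W$, the set $w\mathcal{B}$ is another $D$-stable basis of $Y$, and its stabilizers are the $w$-conjugates of those of $\mathcal{B}$. The modules $\tk(D/Q)$, for $Q\leq D$ up to conjugation, are indecomposable and pairwise non-isomorphic. So by the Krull-Schmidt theorem, the number of orbits of type $D/Q$ in $\mathcal{B}$ depends only on the $W$-conjugacy class of $Q$. This class is the union of $|W:DN|=|\sur{W}:\sur{N}|$ classes under $D$, where $N=N_W(Q)$. Thus $\dim Y$ is a sum of integers of the form
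$$|D:Q|\,|\Gamma(z)_p:\sur{N}|,\qquad\hbox{with $Q$ diagonal.}$$
Fix such a subgroup $Q$. By Lemma~\ref{split}, there is a closed subgroup $Z$ of $N$ projecting isomorphically onto $\sur{N}$. Then $V=QZ\times\Gamma(z)_{p'}$ is a Galois $p$-group, with $V^\circ=Q$ and $\sur{V}=\sur{N}\times\Gamma(z)_{p'}$. Since $Q$ is diagonal, the projections from $QZ$ to $C^*(y)$ and to $C^*(x)$ are injective. Their images are pro-$p$ groups, so they are conjugate to subgroups of $W(y)$ and $W(x)$. Conjugation commutes with the projection to $\Gamma$, so $V\hkr U(y)$ and $V\hkr U(x)$. Now
$$|D:Q|\,|\Gamma(z)_p:\sur{N}|=|C_G(x)|_p\cdot\frac{|U(y)^\circ|}{|V^\circ|}\,|\Gamma(z):\sur{V}|,$$
and this is a multiple of $|C_G(x)|_p\,e$ by Lemma~\ref{distance}.
\mpn
{\bf Step 2: The condition is sufficient.} We have to realize the matrix $\sfm_{y,x}$, up to a unit of $\CO$. Choose a Galois $p$-group $V$, with embeddings in $U(y)$ and $U(x)$, such that
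$$e=\frac{|U(y)^\circ|}{|V^\circ|}\,|\Gamma(z):\sur{V}|.$$
The embeddings $V_p\to W(y)$ and $V_p\to W(x)$ combine to an embedding of $V_p$ in $C^*(z)$. The image $Q$ of $V^\circ$ is a diagonal $p$-subgroup of $H\times G$ which centralizes~$z$. For $\lambda\in\Hom(\gen{z},\mu)$, extended trivially to $Q$, set
$$X_\lambda=\Ind_{\gen{z}\times Q}^{H\times G}\,\tk_\lambda.$$
This is a $p$-permutation bimodule. It is projective on each side, since $\gen{z}\times Q$ meets $H$ and $G$ in $p'$-groups.

Let $(a,\gamma)$ be in the image of $V_p$. Then $a$ normalizes $\gen{z}$ and $Q$, and by~(\ref{twist}) the $a$-conjugate of $\gamma\circ\lambda$ is $\lambda$. Hence ${}^\gamma X_\lambda\cong X_{\gamma\circ\lambda}\cong X_\lambda$. So the element
$$\xi=\sum_\lambda\lambda(z)^{-1}X_\lambda\in\CO\tT^\Delta(H,G)$$
is fixed by $\sur{V}_p$. It is also fixed by the stabilizer $B$ of the element $z$ in $\Gamma_{p'}$. The group $A=\sur{V}_p\times B$ is open and contained in $\Gamma(z)$, and $\xi'=\sum_{\gamma\in\Gamma/A}{}^\gamma\xi$ belongs to $\CO T^\Delta(H,G)$ by Lemma~\ref{descent}.

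The function $\sum_\lambda\lambda(z)^{-1}\lambda$ on $\gen{z}$ has value $|\gen{z}|$ at $z$, and 0 elsewhere. By the formula for induced characters, $\varphi_\xi=\frac{|C_H(y)||C_G(x)|}{|Q|}\,1_z$. By Lemma~\ref{formula}, the matrix of $\xi'$ is therefore zero outside the $\Gamma$-orbit of $(y,x)$, and on this orbit its entries are
$$\frac{|C_H(y)|}{|Q|}\,|\Gamma(z):A|.$$
The $p$-part of this integer is $e$. This completes the proof.
\end{pf}

\section{The bases $(u_x)$}\label{bases}
The functions $1_x$ are not virtual Brauer characters in general. In this section we replace them by an integral basis. Congruences between maps are meant modulo multiples of $\Gamma$-equivariant maps.

\begin{lem}\label{gauss}
Let $L=L_1\oplus\cdots\oplus L_n$ be a direct sum of $\ZZ\Gamma$-lattices on which $\Gamma$ acts through a finite quotient. Let $a$ be an automorphism of the $\ZZ_p\Gamma$-module $\ZZ_pL$, and $q$ be a power of $p$. Then there are an automorphism $\eta$ of the $\ZZ\Gamma$-module $L$, and an automorphism $\delta$ of the $\ZZ_p\Gamma$-module $\ZZ_pL$ preserving each $\ZZ_pL_i$, such that $a\delta\equiv\eta\pmod q$.
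\end{lem}
\begin{pf}
Call {\em elementary} an automorphism $1+t$, where $t$ belongs to
$$\Hom_{\ZZ_p\Gamma}(\ZZ_pL_j,\ZZ_pL_i)=\ZZ_p\otimes\Hom_{\ZZ\Gamma}(L_j,L_i)$$
for some $i\neq j$. Each one is congruent modulo $q$ to an automorphism of $L$. The block diagonal automorphisms normalize the set of elementary ones. So it suffices to make $a$ block diagonal by elementary operations on rows and columns.

Write $a=(a_{ij})$ and $a^{-1}=(a'_{ij})$, and set $b=\sum_{j>1}a'_{1j}a_{j1}$. Then $a'_{11}a_{11}+b=1$ in the semilocal ring $E=\End_{\ZZ_p\Gamma}(\ZZ_pL_1)$. By a theorem of Bass (\cite{Lam}, (20.9)), the equality $Ea_{11}+Eb=E$ in a semilocal ring implies that $a_{11}+tb$ is a unit for some $t\in E$. Adding $ta'_{1j}$ times row $j$ to row 1, for each $j>1$, we may thus assume that $a_{11}$ is invertible. We then clear the rest of the first row and column, and conclude by induction on $n$.
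\end{pf}

\begin{thm}\label{image}
For each finite group $G$, one can choose a $\ZZ$-basis $(u_x)_{x\in\Omega_G}$ of $\tR(G)$, with ${}^\gamma u_x=u_{\gamma x}$ for $\gamma\in\Gamma$, in such a way that:
\begin{enumerate}
\item The automorphism $c_G$ of $\CO\tR(G)$ sending each $1_x$ to $u_x$ is a unit of the ring $\CO\Lambda(G,G)$.
\item For all $G$ and $H$, a linear map $\tR(G)\to\tR(H)$ belongs to $\Lambda(H,G)$ if and only if its matrix in the bases $(u_x)$ and $(u_y)$ is admissible.
\end{enumerate}
\end{thm}
\begin{pf}
1. Write $\Omega=\Omega_G$. By Lemma~\ref{formula}, the simple modules and the functions $1_x$ form two $\Gamma$-stable bases of $\CO\tR(G)$. So each element of $\Gamma$ has the same number of fixed points on both. As $\Gamma$ acts through a finite cyclic group, these $\Gamma$-sets are isomorphic (this is Brauer's permutation lemma). Hence there is an isomorphism of $\ZZ\Gamma$-modules $\theta_0:\ZZ\Omega\to\tR(G)$.

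For $U\in\CP_k$, let $\Omega_U$ be the set of classes with $k$-defect $U$, and $\varepsilon_U\in\CO\tR(G)$ be its characteristic function. The set $\Omega_U$ is stable under $\Gamma$ and under $x\mapsto x^p$. Let $\phi$ be the Frobenius automorphism of $\CO$. Since $\varphi_V(x^p)=\phi\big(\varphi_V(x)\big)$ for every module $V$, the automorphism $\phi\otimes1$ of $\CO\otimes\tR(G)$ sends $1_x$ to $1_{x^p}$. So it fixes $\varepsilon_U$, that is $\varepsilon_U\in\ZZ_p\tR(G)$. This gives a decomposition of $\ZZ_p\Gamma$-modules
$$\ZZ_p\tR(G)=\bigoplus_UL_U,\qquad L_U=\varepsilon_U\ZZ_p\tR(G).$$
The modules $L_U$ and $\ZZ_p\Omega_U$ become isomorphic over $\CO$, hence over some finite extension of $\ZZ_p$, of degree $r$ say. Then $L_U^r\cong(\ZZ_p\Omega_U)^r$, and $L_U\cong\ZZ_p\Omega_U$ by the Krull-Schmidt theorem. So there is an isomorphism of $\ZZ_p\Gamma$-modules $\theta:\ZZ_p\Omega\to\ZZ_p\tR(G)$ which maps each $\ZZ_p\Omega_U$ onto $L_U$.

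We apply Lemma~\ref{gauss} to $\ZZ\Omega=\bigoplus_U\ZZ\Omega_U$, with $a=\theta_0^{-1}\theta$ and $q=|G|_p$. Replacing $\theta$ by $\theta\delta$, we get an isomorphism of $\ZZ\Gamma$-modules $u=\theta_0\eta:\ZZ\Omega\to\tR(G)$ such that $u\equiv\theta\pmod{|G|_p}$. We set $u_x=u(x)$.

Now $c_G=(u\theta^{-1})\circ c'$, where $c'$ sends $1_x$ to $\theta(x)$. The map $u\theta^{-1}$ and its inverse are congruent to the identity modulo $|G|_p$, so they lie in $\CO\Lambda(G,G)$ by Proposition~\ref{away from p}. The map $c'$ and its inverse commute with $\Gamma$, and their matrices in the basis $(1_x)$ are block diagonal for the partition of $\Omega$ into the sets $\Omega_U$. Since $e(U,U)=1$, they lie in $\CO\Lambda(G,G)$ by Theorem~\ref{at p}.
\mpn
2. Let $f\in\CH(H,G)$. By Proposition~\ref{away from p}, the quotient $\CH(H,G)/\Lambda(H,G)$ is a finite $p$-group. So $f\in\Lambda(H,G)$ if and only if $f\in\CO\Lambda(H,G)$. By Assertion~1, this holds if and only if $c_H^{-1}fc_G\in\CO\Lambda(H,G)$. The matrix of $c_H^{-1}fc_G$ in the bases $(1_x)$ and $(1_y)$ is the matrix of $f$ in the bases $(u_x)$ and $(u_y)$. We conclude by Theorem~\ref{at p}, since the integers $e(U,V)$ are powers of $p$.
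\end{pf}

\section{The subfunctors $F_I$}
From now on, we fix bases $(u_x)$ as in Theorem~\ref{image}, and we view $\sfm_{y,x}$ as an element of $\Lambda(H,G)$.

\begin{nota}
For an $\SR\Gamma$-module $M$, we denote by $R_k^M$ the diagonal $p$-permutation functor $G\mapsto\big(M\otimes_\ZZ\tR(G)\big)^\Gamma$. For $x\in\Omega_G$ and $m\in M^{\Gamma(x)}$, we set
$$[m]_x=\sum_{\gamma\in\Gamma/\Gamma(x)}\gamma m\otimes u_{\gamma x}.$$
Thus $R_k^M(G)=\bigoplus_{x\in[G_{p'}]}\big[M^{\Gamma(x)}\big]_x$, and $[\gamma m]_{\gamma x}=[m]_x$.
\end{nota}

\begin{defn}\label{closed M}
A {\em closed family in $M$} is a family $I=(I_U)_{U\in\CP_k}$, where $I_U$ is an $\SR\Gamma$-submodule of $M^{\sur{U}}$, such that
$$V\hkr U\;\implies\; I_U\subseteq I_V\quad\hbox{and}\quad\frac{|U^\circ|}{|V^\circ|}\,\Tr_{\sur{V}}^{\sur{U}}(I_V)\subseteq I_U,$$
where $\Tr$ denotes the relative trace. For such a family, we set
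$$F_I(G)=\bigoplus_{x\in[G_{p'}]}\big[I_{U(x)}\big]_x.$$
\end{defn}

\begin{thm}\label{general}
For any $\SR\Gamma$-module $M$, the map $I\mapsto F_I$ is an isomorphism from the lattice of closed families in $M$ to the lattice of subfunctors of $R_k^M$.
\end{thm}
\begin{pf}
By Theorem~\ref{image}, the maps $\sfm_{y,x}$ generate $\Lambda(H,G)$. The map $\sfm_{y,x}$ kills the summands of $R_k^M(G)$ indexed by the $k$-classes other than that of $x$. Computing the coefficient of $u_y$, we find that
\begin{equation}\label{action}
\sfm_{y,x}\big([m]_x\big)=\Big[e\big(U(y),U(x)\big)\,\Tr_{\Gamma(y)\cap\Gamma(x)}^{\Gamma(y)}(m)\Big]_y.
\end{equation}

Let $F$ be a subfunctor of $R_k^M$, and set $I(G,x)=\{m\in M^{\Gamma(x)}\mid[m]_x\in F(G)\}$. By~(\ref{action}), the map $\sfm_{x,x}$ is the projection on the summand indexed by $x$. So $F(G)$ is the direct sum of the modules $[I(G,x)]_x$. If $U(x)\cong U(y)$, then $\sfm_{y,x}$ sends $[m]_x$ to $[m]_y$, and $\sfm_{x,y}$ sends it back. So $I(G,x)$ depends only on the class $U$ of $U(x)$, and we denote it by $I_U$. It is defined for every $U\in\CP_k$, by Lemma~\ref{occurs}. It is stable under $\Gamma$, since $\gamma I(G,x)=I(G,\gamma x)$.

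Hence $F=F_I$ for a unique family of $\SR\Gamma$-submodules $I_U\leq M^{\sur{U}}$. By~(\ref{action}) and Lemma~\ref{occurs}, such a family defines a subfunctor if and only if
\begin{equation}\label{condition}
e(U,V)\,\Tr_{\sur{U}\cap\sur{V}}^{\sur{U}}(I_V)\subseteq I_U\qquad\hbox{for all $U,V\in\CP_k$.}
\end{equation}
If $V\hkr U$, Condition~(\ref{condition}) for $(V,U)$ and for $(U,V)$ gives the two inclusions of Definition~\ref{closed M}, by Lemma~\ref{distance}. Conversely, suppose that $I$ is closed. Given $U$ and $V$, choose $W$ embedding in both, with $n_W=e(U,V)$. If $m\in I_V$, then $m\in I_W$, and as $m$ is fixed by $\sur{V}$
$$e(U,V)\,\Tr_{\sur{U}\cap\sur{V}}^{\sur{U}}(m)=\frac{|U^\circ|}{|W^\circ|}\,\Tr_{\sur{W}}^{\sur{U}}(m)\in I_U.$$
So~(\ref{condition}) holds if and only if $I$ is closed. Finally $F_I\leq F_J$ if and only if $I_U\subseteq J_U$ for all $U$, by Lemma~\ref{occurs} again.
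\end{pf}

\begin{cor}
Let $L$ be a finite group. The lattice of subfunctors of the shifted functor $G\mapsto\SR R_k(G\times L)$ is isomorphic to the lattice of closed families in $\SR\tR(L)$.
\end{cor}
\begin{pf}
We have $\tR(G\times L)\cong\tR(L)\otimes_\ZZ\tR(G)$, and this is a permutation $\Gamma$-module. By Lemma~\ref{descent}, the shifted functor is $R_k^M$, for $M=\SR\tR(L)$.
\end{pf}

\section{Proof of Theorem~\ref{main}}
We take $M=\SR$, with trivial action of $\Gamma$. Then $R_k^M=\SR R_k$, and the closed families in $M$ are those of Definition~\ref{galois group}. By Lemma~\ref{descent}, the orbit sums
$$b_x=\sum_{\gamma\in\Gamma/\Gamma(x)}u_{\gamma x}\qquad(x\in[G_{p'}])$$
form a $\ZZ$-basis of $R_k(G)$, and Formula~(\ref{action}) becomes
\begin{equation}\label{action b}
\sfm_{y,x}(b_x)=d\big(U(y),U(x)\big)\,b_y.
\end{equation}
It remains to relate these bases to the modules $E_U$.

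\begin{prop}\label{generator}
Let $U$ be a Galois $p$-group, let $G=G_U=\gen{\zeta}\rtimes P$, and $\Lambda=\Lambda(G,G)$. Then $\Lambda E_U=\Lambda b_\zeta$ in $R_k(G)$.
\end{prop}
\begin{pf}
It is enough to prove this after tensoring with $\ZZ[1/p]$, and after tensoring with $\CO$.

The module $E_U$ is simple, since $\zeta$ generates the field $E_U$. Its endomorphism algebra is the fixed field of $P$, which has degree $|\Gamma:\sur{U}|$ over $k$. By Lemma~\ref{descent}, it follows that $E_U$ is the sum of an orbit isomorphic to $\Gamma/\sur{U}$ in the basis of simple $\tk G$-modules. By Lemma~\ref{occurs}, the element $b_\zeta$ is the sum of an orbit isomorphic to $\Gamma/\sur{U}$ in the basis $(u_x)$. So each of $E_U$ and $b_\zeta$ is the image of the other under an element of $\CH(G,G)$. By Proposition~\ref{away from p}, this gives the equality over $\ZZ[1/p]$.

For $c\in\gen{\zeta}$, let $\chi_c$ be the characteristic function of the $k$-class of $c$. Then $b_\zeta=c_G(\chi_\zeta)$, so $\CO\Lambda b_\zeta=\CO\Lambda\chi_\zeta$ by Theorem~\ref{image}. By Theorem~\ref{at p}, we may let the matrices $\sfm_{y,x}$ act in the basis $(1_x)$, and then~(\ref{action b}) holds with $\chi$ in place of $b$. Using Lemmas~\ref{distance} and~\ref{occurs}, we get
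$$\CO\Lambda\chi_\zeta=\bigoplus_{c\in[G_{p'}]}|A_c:A_\zeta|\,\CO\chi_c.$$
The eigenvalues of $c$ on $E_U$ are the elements $\gamma(c)$, for $\gamma\in\Gamma/A_\zeta$, and each of them occurs $|A_c:A_\zeta|$ times. So $|A_c:A_\zeta|$ divides $\varphi_{E_U}(c)$, and $E_U\in\CO\Lambda\chi_\zeta$.

Conversely, the extension $E_U/k$ is separable and spanned by $\gen{\zeta}$, so some $c\in\gen{\zeta}$ has non-zero trace. Then $\varphi_{E_U}(c)$ is a unit of $\CO$. Since $U\hkr U(c)$, we have $d\big(U,U(c)\big)=1$. So $\sfm_{\zeta,c}$, acting in the basis $(1_x)$, sends $E_U$ to $\varphi_{E_U}(c)\chi_\zeta$. Hence $\chi_\zeta\in\CO\Lambda E_U$.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{main}: }By Theorem~\ref{general}, the map $I\mapsto F_I$ is an isomorphism from the lattice of closed families of ideals to the lattice of subfunctors of $\SR R_k$, and $F_I(G)=\bigoplus_xI_{U(x)}b_x$. So we only need to show that $\Psi(F_I)=I$ and $\Theta(I)=F_I$.

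Let $r\in\SR$. By Proposition~\ref{generator}, we have $rE_U\in F_I(G_U)$ if and only if $rb_\zeta\in F_I(G_U)$. Since $U(\zeta)\cong U$, this means that $r\in I_U$. Hence $\Psi(F_I)=I$. Moreover $\gen{E_U}$ is generated by $b_\zeta$, so by~(\ref{action b})
\begin{equation}\label{principal}
\gen{E_U}(G)=\bigoplus_{x\in[G_{p'}]}d\big(U(x),U\big)\,\SR\,b_x.
\end{equation}
For $V\in\CP_k$, we have $\sum_Ud(V,U)I_U=I_V$, by~(\ref{condition}) and because $d(V,V)=1$. Hence $\Theta(I)=F_I$.\qed

\begin{rem}\label{cartan}
Let $\SR=\ZZ$. By~(\ref{principal})
$$R_k(G)/\gen{E_U}(G)\cong\bigoplus_{x\in[G_{p'}]}\ZZ/d\big(U(x),U\big)\ZZ.$$
For $U=\Gamma$, we can take $G_U=1$. Then $\gen{E_U}(G)$ is the image of the Cartan map, and $d\big(U(x),\Gamma\big)=|C_G(x)|_p$ by Lemma~\ref{split}. So this case is the theorem of Brauer and Nesbitt~\cite{BN} on the elementary divisors of the Cartan matrix, over the field $k$.
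\end{rem}

\begin{cor}
Let $P_k=T^\Delta(-,1)$ be the functor of projective modules. The lattice of subfunctors of $\SR P_k$ is isomorphic to the lattice of families $(J_U)_{U\in\CP_k}$ of ideals of $\SR$ such that
$$V\hkr U\;\implies\;|\sur{U}:\sur{V}|\,J_V\subseteq J_U\quad\hbox{and}\quad\frac{|U^\circ|}{|V^\circ|}\,J_U\subseteq J_V.$$
\end{cor}
\begin{pf}
The Cartan map $P_k\to R_k$ is an injective morphism of functors. By Remark~\ref{cartan}, it identifies $P_k(G)$ with the lattice with basis $b'_x=|U(x)^\circ|\,b_x$. By~(\ref{action b}), we have $\sfm_{y,x}(b'_x)=d'\big(U(y),U(x)\big)b'_y$, where $d'(U,V)=d(U,V)|V^\circ|/|U^\circ|$. Since $d'(U,U)=1$, the proof of Theorem~\ref{general} shows that the subfunctors of $\SR P_k$ correspond to the families such that $d'(U,V)J_V\subseteq J_U$ for all $U$ and $V$. If $V\hkr U$, then $d'(U,V)=|\sur{U}:\sur{V}|$ and $d'(V,U)=|U^\circ|/|V^\circ|$. In general $d'(U,V)=d'(U,W)d'(W,V)$, for any $W$ embedding in $U$ and $V$ with $n_W=e(U,V)$. The result follows.
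\end{pf}

\section{Some simple diagonal $p$-permutation functors}\label{simple}
In this section $\SR=\FF$ is a field. If it has characteristic 0, a closed family is constant, so $\FF R_k$ is simple. We assume now that $\FF$ has characteristic $\ell>0$.

\begin{nota}
Let $U_\ell$ be the Sylow pro-$\ell$ subgroup of a Galois $p$-group $U$, with its projection to $\Gamma$. Let $\CP_{k,\ell}$ be the set of isomorphism classes over $\Gamma$ of the groups $U_\ell$, ordered by embeddings over $\Gamma$.
\end{nota}

This is a partial order, since an embedding of $U_\ell$ in itself has index 1. If $\ell\neq p$, then $\CP_{k,\ell}$ is the chain of open subgroups of $\Gamma_\ell$.

\begin{thm}\label{field}
\begin{enumerate}
\item The lattice of subfunctors of $\FF R_k$ is isomorphic to the lattice of downward closed subsets $\mathcal{C}$ of $\CP_{k,\ell}$. The evaluation at $G$ of the subfunctor attached to $\mathcal{C}$ has as a basis the elements $b_x$ such that $U(x)_\ell\in\mathcal{C}$.
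\item The functor $\gen{E_U}$ has a unique simple quotient $S_U$. Every simple subquotient of $\FF R_k$ is isomorphic to some $S_U$, and $S_U\cong S_V$ if and only if $U_\ell\cong V_\ell$.
\item The images of the elements $b_x$ such that $U(x)_\ell\cong U_\ell$ form a basis of $S_U(G)$.
\end{enumerate}
\end{thm}
\begin{pf}
1. By Lemma~\ref{distance}, the integer $d(U,V)$ is prime to $\ell$ if and only if some $W$ embedding in $U$ and $V$ has index prime to $\ell$ in $U$. In this case $U_\ell\cong W_\ell$ embeds in $V_\ell$. Conversely, if $U_\ell$ embeds in $V_\ell$, we can take $W=U_\ell\times(\sur{U}\cap\sur{V})_{\ell'}$. So Condition~(\ref{condition}) says that $I_V\subseteq I_U$ whenever $U_\ell$ embeds in $V_\ell$. As each $I_U$ is 0 or $\FF$, the assertion follows from Theorem~\ref{main}.\mpn
2 and 3. By~(\ref{principal}), the functor $\gen{E_U}$ corresponds to the set of elements of $\CP_{k,\ell}$ below $U_\ell$. Removing $U_\ell$ gives its largest proper downward closed subset. This proves the existence and uniqueness of $S_U$, and Assertion 3.

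If $F_1/F_2$ is a simple subquotient of $\FF R_k$, there is some $U$ such that $E_U$ lies in $F_1(G_U)$ and not in $F_2(G_U)$. Then $F_1/F_2$ is a quotient of $\gen{E_U}$, so it is isomorphic to $S_U$. If $U_\ell\cong V_\ell$, then $\gen{E_U}=\gen{E_V}$. Finally, an element of $T^\Delta(G_U,G_U)$ inducing $\sfm_{\zeta,\zeta}$ acts on $S_V(G_U)$ by a non-zero map if and only if $V_\ell\cong U_\ell$, by Assertion 3. So $S_U\cong S_V$ implies $U_\ell\cong V_\ell$.
\end{pf}

For $k$ algebraically closed and $\FF=k$, Assertion 3 gives back the dimension formula of~\cite{BY3} and~\cite{Bouc}. In general, the shape of the lattice depends on $\Gamma_\ell$:

\begin{cor}
\begin{enumerate}
\item Let $\ell\neq p$. If $\Gamma_\ell=1$, then $\FF R_k$ is simple. Otherwise its non-zero subfunctors form an infinite chain $\FF R_k=F_0>F_1>\cdots$ with zero intersection, and $\dim_\FF(F_n/F_{n+1})(G)$ is the number of $x\in[G_{p'}]$ such that $|\Gamma:\Gamma(x)|_\ell=\ell^n$.
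\item Let $\ell=p$. If $\Gamma_p=1$, the subfunctors of $\FF R_k$ correspond to the classes of finite $p$-groups closed under isomorphisms and subgroups. Otherwise, and in particular if $k$ is finite, $\FF R_k$ has no simple subfunctor.
\end{enumerate}
\end{cor}
\begin{pf}
Assertion 1 is immediate from Theorem~\ref{field}. If $\Gamma_p=1$, then $\CP_{k,p}$ is the poset of finite $p$-groups. Otherwise each $U_p$ is infinite, so it has a proper open subgroup, and $\CP_{k,p}$ has no minimal element.
\end{pf}

\begin{rem}\label{example}
Let $k=\FF=\FF_2$, and let $U$ be the subgroup of index 2 of $\Gamma$. Then $E_U=\FF_4$ is the 2-dimensional simple module of the group $G_U$ of order 3. For a finite 2-group $P$, the $k$-defect of the identity element is $P\times\Gamma$, and $d(P\times\Gamma,U)=2|P|$. By~(\ref{principal}), the non-zero subfunctor $\gen{E_U}$ of $kR_k$ vanishes at every 2-group. So the parametrization of~\cite{Bouc} does not hold over this field.
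\end{rem}

\begin{thebibliography}{99}
\bibitem{BBY} R. Boltje, S. Bouc and D. Y\i lmaz. The $D^\Delta$-pair biset category. arXiv:2608.11780, 2026.
\bibitem{Bouc} S. Bouc. The diagonal $p$-permutation functor $kR_k$. arXiv:2412.04221, 2024.
\bibitem{BY1} S. Bouc and D. Y\i lmaz. Diagonal $p$-permutation functors. {\em J. Algebra}, 556:1036--1056, 2020.
\bibitem{BY2} S. Bouc and D. Y\i lmaz. Diagonal $p$-permutation functors, semisimplicity, and functorial equivalence of blocks. {\em Adv. Math.}, 411:108799, 2022.
\bibitem{BY3} S. Bouc and D. Y\i lmaz. Diagonal $p$-permutation functors in characteristic~$p$. arXiv:2411.05700, 2024.
\bibitem{BN} R. Brauer and C. Nesbitt. On the modular characters of groups. {\em Ann. of Math.}, 42:556--590, 1941.
\bibitem{CY} O. Co\c{s}kun and D. Y\i lmaz. $p$-Bifree biset functors. arXiv:2505.16719, 2025.
\bibitem{Gow} R. Gow. Real 2-blocks of characters of finite groups. {\em Osaka J. Math.}, 25:135--147, 1988.
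\bibitem{KL} R. Kessar and M. Linckelmann. Descent of equivalences and character bijections. arXiv:1705.07227, 2017.
\bibitem{Lam} T. Y. Lam. {\em A first course in noncommutative rings}. Graduate Texts in Mathematics 131, Springer, second edition, 2001.
\bibitem{Serre} J.-P. Serre. {\em Linear representations of finite groups}. Graduate Texts in Mathematics 42, Springer, 1977.
\end{thebibliography}
\end{document}
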